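\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\uu}{\mathbf{u}}

\numberwithin{equation}{section}

\begin{document}

\title[Attracting cycles of the Gauss--Seidel Weierstrass method]{On attracting cycles near a critical three-cycle of the Gauss--Seidel Weierstrass method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Weierstrass (Durand--Kerner) root-finding method with Gauss--Seidel updates as a dynamical system on $\C^d$. Whether it can have attracting cycles was left open by Reinke. We prove that, in every degree $d\ge 5$, it has an attracting cycle of period six for an open set of polynomials. Hence the method is not generally convergent. The cycles lie close to a critical three-cycle through infinity, analogous to the one of the secant map. For quintics near $(Z^4-1)(Z-A)$, with $A$ large, we show that a rescaled return map is governed by an explicit model map of $\C^3$ together with two slow variables, and we place all five multipliers in the unit disk. The proof does not use computer calculations.
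\end{abstract}

\maketitle

\section{Introduction}

An iterative method for solving a polynomial equation is a dynamical system, and the solutions are among its attracting fixed points. Local theory tells us how fast nearby seeds converge. A user, however, has to choose a seed without knowing the solutions, and so needs to know whether the system has other attractors. Following McMullen \cite{McM}, a method is called \emph{generally convergent} in degree $d$ if, for an open and dense set of polynomials of degree $d$, an open and dense set of seeds converges to a solution. An attracting cycle of period greater than one rules this out, because it attracts an open set of seeds and persists when the polynomial is perturbed. Newton's method has such cycles already for cubics, and McMullen proved that no rational iteration in one variable is generally convergent in degree $d\ge 4$.

His theorem does not cover the methods that approximate all the roots at once. The oldest of them is due to Weierstrass and was rediscovered by Durand \cite{Dur} and Kerner \cite{Ker}. Given a monic polynomial $p$ of degree $d$ and a vector $z\in\C^d$, it subtracts $p(z_k)/\prod_{j\ne k}(z_k-z_j)$ from each $z_k$. In the \emph{Jacobi variant} all the corrections are computed from the old vector. In the \emph{Gauss--Seidel variant} each coordinate is overwritten as soon as its correction is known. This defines the rational map $G_p(z)=z'$, where
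\begin{equation}\label{eq:G}
z_k'=z_k-\frac{p(z_k)}{\prod_{j<k}(z_k-z_j')\,\prod_{j>k}(z_k-z_j)},\qquad k=1,\dots,d.
\end{equation}
We call one application of $G_p$ a \emph{sweep}. Sequential updating is a classical way of accelerating the local convergence of simultaneous methods; see \cite{AH}.

Global results on these methods are recent. Reinke, Schleicher and Stoll \cite{RSS} used computer algebra to show that the Jacobi variant has attracting four-cycles for an open set of polynomials of each degree $d\ge3$. Grabbel, Srkalovic and Schleicher \cite{GSS} obtained the same conclusion for the Jacobi variant of the Ehrlich--Aberth method in degree $d\ge 7$, by a numerical search certified with interval arithmetic. Neither result applies to $G_p$, whose periodic orbits solve different equations. The closest earlier work is that of Reinke \cite{Rei}, who proved that $G_p$ has orbits tending to infinity whenever $p$ has simple roots and $d\ge3$. Those orbits lie on stable curves of saddles at infinity, so they do not contradict general convergence. The existence of attracting cycles for $G_p$ is stated as an open problem in \cite[Section 5]{Rei}. The purpose of this paper is to solve it.

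Our approach comes from the secant method. At a critical point $c$ of the polynomial, the secant map has the \emph{critical three-cycle} $(c,c)\mapsto(c,\infty)\mapsto(\infty,c)\mapsto(c,c)$; see \cite{BF,GJ}. Fontich, Garijo and Jarque \cite{FGJ} studied its basin through a model map that retains the dominant terms of the return map, written in charts at infinity. The same cycle is present in \eqref{eq:G}. Indeed, for $p(Z)=Z^2-1$ the successive values of the two coordinates satisfy
\begin{equation}\label{eq:quadratic}
x_{n+2}=x_n-\frac{x_n^2-1}{x_n-x_{n+1}}=\frac{1-x_nx_{n+1}}{x_n-x_{n+1}},
\end{equation}
and this recurrence has the periodic solution $\infty,0,0,\infty,0,0,\dots$ Here the cycle is a saddle. In the coordinates $(1/x_0,x_1)$, the linear part of its return map is
\begin{equation}\label{eq:R}
R=\begin{pmatrix}-1&2\\2&-3\end{pmatrix},\qquad\text{with}\qquad R^4=\begin{pmatrix}89&-144\\-144&233\end{pmatrix}.
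\end{equation}

We stabilize the saddle by adding three roots. Two of them lie near $\pm i$. Their coordinates oscillate with small amplitude, and this replaces the passages through infinity by large finite values. The third root $A$ is placed very close to two of these values. Its coordinate records the deviation from the cycle at one passage and pushes the orbit back at both. As $A\to\infty$, this mechanism is described by the model map $M_{\ga,\sigma}(a,s,\om)=(a',s',\om')$, where
\begin{equation}\label{eq:model}
\begin{pmatrix}a'\\s'\end{pmatrix}
=R^4\begin{pmatrix}a-\dfrac{\om}{\ga-a}\\[2mm] s\end{pmatrix}-\frac{\om}{2\sigma^2}\begin{pmatrix}-1\\2\end{pmatrix},
\qquad \om'=\frac{\om}{2(\ga-a')},
\end{equation}
and $\ga\in\C$, $\sigma\in\C\setminus\{0\}$ are parameters. For suitable parameters the model has an attracting fixed point.

In the statement of our main result, a cycle of $G_p$ is called \emph{attracting} if it lies in $\C^d$, no denominator of \eqref{eq:G} vanishes along it, and all its multipliers have modulus less than one.

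\begin{thmA}
Let $G_p$ be the Gauss--Seidel Weierstrass map \eqref{eq:G}.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is a polynomial
\[
p(Z)=(Z^2-1)(Z-\al_1)(Z-\al_2)(Z-A),\qquad |\al_1-i|<\varepsilon,\quad |\al_2+i|<\varepsilon,\quad |A|>1/\varepsilon,
\]
such that $G_p$ has an attracting cycle of period six.
\item[(b)] For every $d\ge5$ there is a non-empty open set of monic polynomials $p$ of degree $d$ such that $G_p$ has an attracting cycle of period six. In particular, the method is not generally convergent in any degree $d\ge 5$.
\end{enumerate}
\end{thmA}

Two comments on the scope of the theorem are in order. First, some restriction on the degree is needed. In the variable $X=(x-1)/(x+1)$, the recurrence \eqref{eq:quadratic} becomes $X_{n+2}=X_n/X_{n+1}$, from which general convergence for $d=2$ follows. We do not settle the degrees $3$ and $4$. Second, the argument is perturbative, and we give no numerical value for $A$.

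We take from \cite{FGJ} the strategy of working at the critical three-cycle through a model map, but none of the theorems of that paper is needed. Rescaling a return map is a standard tool in bifurcation theory \cite{PT}, and stabilizing a saddle by small feedback is the idea behind the control of chaos \cite{OGY}. In our setting the feedback has to be produced by the algorithm itself. The passage from degree five to higher degrees adapts an argument of \cite{RSS}.

In Section \ref{sec:local} we write the iteration near the critical three-cycle and compute its linear part. In Section \ref{sec:reference} we construct a family of saddle cycles that serve as reference orbits. The model is derived in Section \ref{sec:model}. Theorems A(a) and A(b) are proved in Sections \ref{sec:five} and \ref{sec:higher}, respectively.

\section{Preliminaries and local dynamics near the critical three-cycle}\label{sec:local}

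Until the end of Section \ref{sec:five} we take
\[
p(Z)=(Z^2-1)(Z-\al_1)(Z-\al_2)(Z-A),
\]
with $\al=(\al_1,\al_2)$ close to $(\iota_1,\iota_2):=(i,-i)$. We write a vector of approximations as $(x,y_1,\tilde x,w,y_2)$, in the order in which the coordinates are updated, and we set
\[
\de_k=y_k-\al_k\quad (k=1,2),\qquad W=w-A.
\]
The successive values of $x$ are denoted by $x_0,x_2,x_4,\dots$ and those of $\tilde x$ by $x_1,x_3,x_5,\dots$ We call \emph{step $n$} the computation of $x_{n+2}$. An even step is followed by the update of $y_1$. An odd step is followed by the update of $w$ and then by that of $y_2$. The updates that follow step $n$ use the pair $(x_{n+1},x_{n+2})$. Six sweeps consist of the steps $0,\dots,11$ and the updates that follow them.

Using the current values of the coordinates, define
\[
\ph(Z)=\frac{(Z-\al_1)(Z-\al_2)}{(Z-y_1)(Z-y_2)},\qquad g(Z)=\frac{Z-A}{Z-w}=1+\frac{W}{Z-w}.
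\]
With $\{k,l\}=\{1,2\}$, formula \eqref{eq:G} reads
\begin{align}
x_{n+2}&=x_n-g(x_n)\ph(x_n)\frac{x_n^2-1}{x_n-x_{n+1}},\label{eq:x}\\
\de_k&\mapsto\la\,\de_k,\qquad \la=1-g(y_k)\,\frac{y_k^2-1}{(y_k-x_{n+1})(y_k-x_{n+2})}\cdot\frac{y_k-\al_l}{y_k-y_l},\label{eq:y}\\
W&\mapsto(1-Q(w))\,W,\qquad Q(Z)=\frac{(Z^2-1)\ph(Z)}{(Z-x_{n+1})(Z-x_{n+2})}.\label{eq:w}
\end{align}
The condition $W=0$ is invariant. Under it $g\equiv1$, and $A$ has no influence on the other four coordinates. If also $\de_1=\de_2=0$, then \eqref{eq:x} reduces to \eqref{eq:quadratic}.

Near the critical three-cycle we use the charts
\[
x_{3j}=1/t_j,\qquad x_{3j+1}=v_j,\qquad x_{3j+2}=r_j.
\]
The steps $3j$, $3j+1$ and $3j+2$ become
\begin{equation}\label{eq:charts}
\begin{aligned}
r_j&=\frac1{t_j}\left(1-\ph(1/t_j)\frac{1-t_j^2}{1-t_jv_j}\right)+\eta_j,\\
t_{j+1}&=\frac{v_j-r_j}{v_j(v_j-r_j)+g(v_j)\ph(v_j)(1-v_j^2)},\\
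v_{j+1}&=r_j-g(r_j)\ph(r_j)\frac{(1-r_j^2)\,t_{j+1}}{1-r_jt_{j+1}},
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:eta}
\eta_j=-\frac{W}{1-wt_j}\,\ph(1/t_j)\frac{1-t_j^2}{1-t_jv_j}.
\end{equation}
Thus, during six sweeps, $w$ and $A$ act on the other coordinates only through $\eta_0,\dots,\eta_3$ and through the values of $g$ at the bounded points $v_j$, $r_j$ and $y_k$. In this section we regard all these numbers as independent variables and call them the \emph{inputs}. The \emph{trivial inputs} are $\eta_j=0$ and $g=1$.

We collect the initial data in
\[
\uu=(t_0,v_0,\de_1,\de_2,\al_1,\al_2),\qquad \uu_0=(0,0,0,0,i,-i).
\]
By \eqref{eq:y}, six sweeps multiply $\de_k$ by a product $\Lambda_k$ of six factors $\la$.

\begin{lemma}\label{lem:linear}
The following statements hold.
\begin{enumerate}
\item[(a)] The numbers $t_j$, $v_j$, $r_j$ and $\la$ computed during six sweeps are holomorphic functions of $\uu$ and of the inputs, near $\uu_0$ and the trivial inputs.
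\item[(b)] Assume that all the values of $g$ are equal to $1$, and set
\begin{equation}\label{eq:k}
k_0=\eta_0-\de_1-\de_2,\quad k_1=\eta_1+\de_1-\de_2,\quad k_2=\eta_2+\de_1+\de_2,\quad k_3=\eta_3-\de_1+\de_2,
\end{equation}
where $\de_1,\de_2$ are the initial values. Then, up to terms of second order in $\uu-\uu_0$ and the $\eta_j$,
\begin{align}
\begin{pmatrix}t_{j+1}\\v_{j+1}\end{pmatrix}&=R\begin{pmatrix}t_j+k_j\\v_j\end{pmatrix},\qquad j=0,1,2,3,\label{eq:lin}\\
\Lambda_1&=1-2i\,\big(k_0+k_2+t_0-t_1-t_3-t_4-2(\al_1-i)\big),\label{eq:L1}\\
\Lambda_2&=1+2i\,\big(k_1+k_3-t_2-t_4-2(\al_2+i)\big).\label{eq:L2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ph(1/t)=1+(\de_1+\de_2)t+\OO(t^2)$ is holomorphic at $t=0$, so the bracket in the first line of \eqref{eq:charts} is divisible by $t_j$. The remaining denominators in \eqref{eq:charts} equal $1$ at $\uu_0$. In \eqref{eq:y} we write $1/(y_k-x_{3j})=-t_j/(1-y_kt_j)$. This proves (a).

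At $\uu_0$ we have $\la=1$ if the pair $(x_{n+1},x_{n+2})$ contains some $x_{3j}$, and $\la=1-(\iota_k^2-1)/\iota_k^2=-1$ otherwise. The second case occurs for $y_1$ after the steps $0$ and $6$, and for $y_2$ after the steps $3$ and $9$. Hence, to first order, the current values of $(\de_1,\de_2)$ at the steps $0,3,6,9$ are
\begin{equation}\label{eq:signs}
(\de_1,\de_2),\qquad(-\de_1,\de_2),\qquad(-\de_1,-\de_2),\qquad(\de_1,-\de_2).
\end{equation}
The linear part of \eqref{eq:charts} is therefore
\[
r_j=t_j-v_j+k_j,\qquad t_{j+1}=v_j-r_j,\qquad v_{j+1}=r_j-t_{j+1},
\]
which gives \eqref{eq:lin}.

Next we expand \eqref{eq:y} to first order, using $\iota_k^2=-1$ and $\iota_k-\iota_l=2\iota_k$. For a pair containing $x_{3j}$ we obtain $\la=1-2t_j/\iota_k$. Each $y_k$ meets four such pairs, one for each $j=1,2,3,4$. For the pair $(v_j,r_j)$ we obtain
\[
-\la=1+\frac2{\iota_k}\Big(v_j+r_j-(\al_k-\iota_k)-\de_k+\frac{\de_l}2\Big),
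\]
with the current values of $\de_k$ and $\de_l$. Here $j=0,2$ for $y_1$, and $j=1,3$ for $y_2$. By \eqref{eq:signs}, the terms in $\de_k$ and $\de_l$ cancel when the two factors are multiplied. Since $v_j+r_j=t_j+k_j$ to first order, \eqref{eq:L1} and \eqref{eq:L2} follow.
\end{proof}

We will need the periodic solutions of the linear system \eqref{eq:lin}.

\begin{lemma}\label{lem:periodic}
For any $k_0,\dots,k_3\in\C$, the system \eqref{eq:lin} has a unique solution with $(t_4,v_4)=(t_0,v_0)$. With indices in $\Z/4\Z$, it satisfies
\begin{equation}\label{eq:response}
t_j=\frac{-11k_j+7k_{j-1}+k_{j-2}+3k_{j-3}}{40}.
\end{equation}
In particular,
\begin{equation}\label{eq:sums}
t_1+t_3=-(t_0+t_2)=\frac{(k_0+k_2)-(k_1+k_3)}4.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $I-R^4$ is invertible, which gives existence and uniqueness. Eliminating $v_j$ we get
\[
t_{j+2}+4t_{j+1}-t_j=k_j-k_{j+1}.
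\]
No fourth root of unity is a zero of $z^2+4z-1$, so this recurrence has a unique solution of period four. Substitution shows that it is \eqref{eq:response}.
\end{proof}

\section{The reference cycles}\label{sec:reference}

In this section $W=0$, so the inputs are trivial. At $\al=(i,-i)$, three sweeps along the critical cycle change the sign of $\de=(\de_1,\de_2)$ to first order. We show that this resonance produces periodic orbits with any prescribed small value of $\de$.

\begin{proposition}\label{prop:reference}
There are holomorphic functions $t_0,v_0,\al_1,\al_2$ of $\de$, defined near $\de=0$ and with $\uu=\uu_0$ at $\de=0$, such that $(t_4,v_4)=(t_0,v_0)$ and $\Lambda_1=\Lambda_2=1$. Up to terms of second order in $\de$, they satisfy
\begin{equation}\label{eq:firstorder}
\al=(i,-i),\qquad t_0=-t_2=\frac{\de_1+2\de_2}5,\qquad t_3=-t_1=\frac{2\de_1-\de_2}5.
\end{equation}
\end{proposition}

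\begin{proof}
The four equations hold at $\uu_0$. By Lemmas \ref{lem:linear} and \ref{lem:periodic}, the linear parts of the first two determine $(t_0,v_0)$ uniquely in terms of $\de$, and then the linear parts of the last two determine $\al$. So the implicit function theorem applies.

In \eqref{eq:k} we now have $k_2=-k_0$ and $k_3=-k_1$. Formula \eqref{eq:response} gives the expressions for the $t_j$. Then \eqref{eq:L1} and \eqref{eq:L2} show that the linear part of $\al-(i,-i)$ vanishes.
\end{proof}

By \eqref{eq:firstorder}, we may use $(t_0,t_3)$ instead of $\de$ as coordinates on this family. Given $\sigma\in\C$ and a small $b\in\C$, we define the \emph{reference cycle} to be the member of the family with
\begin{equation}\label{eq:ref}
t_0^*=b,\qquad t_3^*=b-\sigma b^4.
\end{equation}
An asterisk will always refer to this cycle, whose data are holomorphic in $(b,\sigma)$. From \eqref{eq:firstorder} we get
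\begin{equation}\label{eq:ref2}
\de_1^*=3b+\OO(b^2),\quad \de_2^*=b+\OO(b^2),\quad t_1^*=-b+\OO(b^2),\quad t_2^*=-b+\OO(b^2).
\end{equation}
Moreover, $\al-(i,-i)$ vanishes to second order as a function of $(t_0,t_3)$. Hence there is a vector $m\in\C^2$, independent of $b$ and $\sigma$, such that
\begin{equation}\label{eq:alphastar}
\frac{\partial\al^*}{\partial b}=\OO(b),\qquad \frac{\partial\al^*}{\partial\sigma}=b^5m+\OO(b^6).
\end{equation}

\section{The model for the return map}\label{sec:model}

We now allow $W\ne 0$ and place $A$ near $1/b$. By \eqref{eq:ref}, it is then close to both $x_0=1/t_0$ and $x_9=1/t_3$. For $b\ne0$ we introduce new parameters $\ga$ and $\nu=(\nu_1,\nu_2)$ by
\begin{equation}\label{eq:parameters}
A=\frac1b-\ga b^3,\qquad \al=\al^*+b^5\nu.
\end{equation}
We also introduce new coordinates $a$, $s$, $\om$ and $N=(N_1,N_2)$, at the beginning of a sweep, by
\begin{equation}\label{eq:coordinates}
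t_0=b+b^5a,\qquad v_0=v_0^*+b^5s,\qquad W=b^9\om,\qquad \de_k=\de_k^*\,(1+b^4N_k).
\end{equation}
From now on $\OO(b^n)$ stands for $b^n$ times a function that is holomorphic in all the variables and parameters, also at $b=0$.

To state the result we define $(a_j,s_j)$, for $0\le j\le4$, by $(a_0,s_0)=(a,s)$ and
\begin{equation}\label{eq:aj}
\begin{pmatrix}a_{j+1}\\s_{j+1}\end{pmatrix}=R\begin{pmatrix}a_j+\kappa_j\\s_j\end{pmatrix},
\end{equation}
where
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_0&=-3N_1-N_2-\frac{\om}{\ga-a},&\qquad \kappa_1&=3N_1-N_2,\\
\kappa_2&=3N_1+N_2,&\qquad \kappa_3&=-3N_1+N_2-\frac{\om}{2\sigma^2}.
\end{aligned}
\end{equation}
We also set $\ell=(\ell_1,\ell_2)$, with
\begin{equation}\label{eq:ell}
\ell_1=-2i\,(\kappa_0+\kappa_2+a_0-a_1-a_3-a_4-2\nu_1),\qquad
\ell_2=2i\,(\kappa_1+\kappa_3-a_2-a_4-2\nu_2).
\end{equation}

\begin{proposition}\label{prop:model}
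Consider a point where $b=0$, $\sigma\ne0$, $\ga\ne a$ and $\ga\ne a_4$. Near this point, and for $b\neq0$, no denominator of \eqref{eq:G} vanishes during six sweeps, and in the coordinates \eqref{eq:coordinates} the map $G_p^6$ is given by
\begin{equation}\label{eq:return}
(a',s')=(a_4,s_4)+\OO(b),\qquad \om'=\frac{\om}{2(\ga-a_4)}+\OO(b),\qquad N'=N+b\,\big(\ell+\OO(b)\big).
\end{equation}
In particular, for $b=0$ the set $\{N=0\}$ is invariant, and the restriction of \eqref{eq:return} to it is the model map $M_{\ga,\sigma}$ of \eqref{eq:model}.
\end{proposition}

\begin{proof}
We follow the six sweeps and prove, by induction over the updates, that
\begin{equation}\label{eq:induction}
W=\OO(b^8),\qquad \eta_j=\OO(b^5).
\end{equation}
Suppose that \eqref{eq:induction} holds up to some moment. Then $w=b^{-1}(1+\OO(b^4))$, and $g=1+\OO(b^9)$ at the bounded points $v_j$, $r_j$, $y_k$. Initially $\uu=\uu^*+\OO(b^5)$. So, by Lemma \ref{lem:linear}(a), the quantities $t_j,v_j,r_j,\de_k$ computed so far differ from their reference values by $\OO(b^5)$. In particular they are $\OO(b)$.

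Put $S_j=1-wt_j$. By \eqref{eq:ref}, \eqref{eq:ref2} and \eqref{eq:parameters},
\begin{equation}\label{eq:S}
S_0=b^4\big(\ga-a+\OO(b)\big),\quad S_1=2+\OO(b),\quad S_2=2+\OO(b),\quad S_3=b^3\big(\sigma+\OO(b)\big).
\end{equation}
Since $Wt_j=\OO(b^9)$, these estimates hold for any of the values taken by $w$, and also with $A$ in place of $w$. From \eqref{eq:eta},
\begin{equation}\label{eq:kick}
\eta_j=-\frac{W}{S_j}\,(1+\OO(b)).
\end{equation}
There are two kinds of updates of $w$.

\smallskip
\noindent{\bf The pair contains $x_{3j}$.} This happens after the steps $1,5,7,11$, with $j=1,2,3,4$, respectively. The other member of the pair is $\OO(b)$, so
\[
Q(w)=(1+\OO(b))\,\frac{w}{w-1/t_j}=-(1+\OO(b))\,\frac{wt_j}{S_j}.
\]
As $wt_j=\OO(1)$ and $S_j+wt_j=1$, we obtain
\begin{equation}\label{eq:up}
1-Q(w)=\frac{1+\OO(b)}{S_j}.
\end{equation}

\smallskip
\noindent{\bf The pair is $(v_j,r_j)$.} This happens after the steps $3$ and $9$, with $j=1$ and $j=3$. Since $Q(\infty)=1$, the function
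\[
h(\zeta)=\frac{1-Q(1/\zeta)}{\zeta}
\]
is holomorphic near $\zeta=0$. It depends holomorphically on $v_j,r_j,\de,\al$, and it equals $\zeta$ when $v_j=r_j=0$ and $\de=0$. Hence its divided difference at the points $1/w$ and $t_j$ is $1+\OO(b)$.

The update of $w$ comes immediately after step $3j$, so both use the same $y_1$ and $y_2$. Equation \eqref{eq:x} for that step says that $g(1/t_j)\,Q(1/t_j)=1$, that is, $h(t_j)=W/(1-At_j)$. Therefore
\[
h(1/w)=\frac{W}{1-At_j}+\frac{S_j}{w}\,(1+\OO(b)).
\]
For $j=1$ the first term is $\OO(b^8)$ and the second is $b(2+\OO(b))$. For $j=3$ the first term is $\OO(b^5)$ and the second is $b^4(\sigma+\OO(b))$. In both cases
\begin{equation}\label{eq:down}
1-Q(w)=\frac{h(1/w)}{w}=b^2S_j\,(1+\OO(b)).
\end{equation}

\smallskip
Starting from $W=b^9\om$ and applying \eqref{eq:S}--\eqref{eq:down} in turn, we obtain the following values, each up to a factor $1+\OO(b)$.
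\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{moment}& W &\text{input produced with this value of }W\\ \hline
\text{start}& b^9\om&\eta_0=-b^5\om/(\ga-a)\\
\text{after step }1& b^9\om/2&\eta_1=-b^9\om/4\\
\text{after step }3& b^{11}\om&\\
\text{after step }5& b^{11}\om/2&\eta_2=-b^{11}\om/4\\
\text{after step }7& b^{8}\om/(2\sigma)&\eta_3=-b^5\om/(2\sigma^2)\\
\text{after step }9& b^{13}\om/2&
\end{array}
\]
This establishes \eqref{eq:induction} up to the last update of $w$.

We can now compute the deviations from the reference cycle. We have $\uu^*=\uu_0+\OO(b)$. So, up to $\OO(b^6)$, these deviations are obtained by applying the linear maps of Lemma \ref{lem:linear}(b) to $\uu-\uu^*$ and to the $\eta_j$. By \eqref{eq:ref2},
\[
\de_1-\de_1^*=3b^5N_1+\OO(b^6),\qquad \de_2-\de_2^*=b^5N_2+\OO(b^6).
\]
Together with the table, this shows that the deviation of $k_j$ is $b^5\kappa_j+\OO(b^6)$. Consequently,
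\[
(t_j,v_j)=(t_j^*,v_j^*)+b^5(a_j,s_j)+\OO(b^6),\qquad 0\le j\le 4.
\]
The reference cycle is periodic, so this is the first formula in \eqref{eq:return}.

It follows that $S_4=b^4(\ga-a_4+\OO(b))$. By \eqref{eq:up}, the last update of $w$ gives
\[
W=\frac{b^9\om}{2(\ga-a_4)}\,(1+\OO(b)).
\]
This is the second formula, and it completes the induction.

Finally, since $\Lambda_k^*=1$, formulas \eqref{eq:L1} and \eqref{eq:L2} give $\Lambda_k=1+b^5\ell_k+\OO(b^6)$. The third formula follows from $1+b^4N_k'=(1+b^4N_k)\Lambda_k$.

For small $b\ne0$ we have $t_j\ne0$ and $S_j\ne0$. The first inequality implies that all the $x_n$ are finite and, by \eqref{eq:charts}, that $v_j\ne r_j$. The second one says that $w\ne x_{3j}$. Any other two coordinates appearing in a denominator are close to different points of $\{0,i,-i,\infty\}$. So no denominator vanishes.
\end{proof}

\section{Proof of Theorem A(a): The case $d=5$}\label{sec:five}

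The proof has four parts. First we find an attracting fixed point of the model (Lemma \ref{lem:sink}). Second we continue it to a six-cycle of $G_p$ (Lemma \ref{lem:cycle}). This cycle has two further multipliers close to $1$, and we expand them in $b$ (Lemma \ref{lem:slow}). Last, we show that neither of them is identically equal to $1$ (Lemma \ref{lem:isolated}), so that a suitable choice of $\arg b$ moves both into the unit disk.

Given $\sigma,\om\in\C\setminus\{0\}$, we write
\begin{equation}\label{eq:KL}
K=4\om,\qquad L=\frac{\om}{\sigma^2}.
\end{equation}
Every pair $(K,L)$ of non-zero numbers is obtained in this way.

We first describe the points that are fixed by the $(a,s,\om)$-components of \eqref{eq:return} when $b=0$, for a given $N$. If $\om\ne0$, the conditions are $(a_4,s_4)=(a,s)$ and $\ga-a=1/2$. The terms of $\kappa_0$ and $\kappa_3$ that contain $\om$ are then $-K/2$ and $-L/2$. By \eqref{eq:response},
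\begin{equation}\label{eq:balance}
\ga-\frac12=a=\frac{11K-7L}{80}+\frac{3N_1+2N_2}{5}.
\end{equation}
Moreover, $\kappa_0+\kappa_2=-K/2$ and $\kappa_1+\kappa_3=-L/2$. So \eqref{eq:sums} and \eqref{eq:ell} give, at such a point,
\begin{equation}\label{eq:drift}
\ell_1=4i\nu_1+\frac i4(3K+L),\qquad \ell_2=-4i\nu_2-\frac i4(K+3L).
\end{equation}

\begin{lemma}\label{lem:sink}
Let $\sigma,\om\ne0$ and $\ga=1/2+(11K-7L)/80$. Then $M_{\ga,\sigma}$ has a fixed point with third coordinate $\om$, and its multipliers are the zeros of
\begin{equation}\label{eq:chi}
\chi(\mu)=\mu^3-(323-178K+L)\,\mu^2+(323-91K-55L)\,\mu+K-1.
\end{equation}
Moreover, there is a non-empty open set $\U$ of pairs $(\sigma,\om)$ on which this fixed point is attracting, $11K\ne7L$ and $7K\ne3L$.
\end{lemma}

\begin{proof}
The fixed point is given by Lemma \ref{lem:periodic} and \eqref{eq:balance} with $N=0$. On its tangent space we use the coordinates $(da,ds,f)$, where $f=d\om/(2\om)$. Since $\ga-a=1/2$, we have
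\[
d\kappa_0=-K(f+da),\qquad d\kappa_3=-Lf,\qquad f'=f+da'.
\]
By \eqref{eq:R} and \eqref{eq:model}, the derivative of $M_{\ga,\sigma}$ is
\[
\begin{pmatrix}
89(1-K)&-144&-89K+L\\
-144(1-K)&233&144K-2L\\
89(1-K)&-144&1-89K+L
\end{pmatrix}.
\]
Its trace is $323-178K+L$. Using $89\cdot233-144^2=1$, we find that its determinant is $1-K$ and that its principal minors of order two are $1-K$, $89(1-K)$ and $233-K-55L$. This gives \eqref{eq:chi}.

The two middle coefficients of $\chi$ vanish for
\[
K=\frac{18088}{9881},\qquad L=\frac{28101}{9881}.
\]
For these values
\[
\chi(\mu)=\mu^3+\frac{8207}{9881},\qquad 11K-7L=\frac{2261}{9881},\qquad 7K-3L=\frac{42313}{9881}.
\]
The three required conditions hold, and they are open.
\end{proof}

\begin{remark}
The second close passage, at $x_9$, is essential. Without it we would have $L=0$, and then $\chi(1/2)=639/8$ for every $K$. A monic cubic with all its zeros in the unit disk satisfies $|\chi(1/2)|<27/8$.
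\end{remark}

\begin{lemma}\label{lem:cycle}
Near any point with $b=0$ and $(\sigma,\om)\in\U$, there are holomorphic functions $a,s,\ga,\nu$ of $(b,\sigma,\om)$ such that $(a,s,\om,N)$, with $N=0$, is a fixed point of \eqref{eq:return}. For $b=0$ they give the fixed point of Lemma \ref{lem:sink}, and
\begin{equation}\label{eq:nu}
\nu=\om\,n(\sigma),\qquad\text{where}\qquad n(\sigma)=-\frac1{16}\big(12+\sigma^{-2},\,4+3\sigma^{-2}\big).
\end{equation}
For small $b\ne0$, this point belongs to a cycle of $G_p$ of exact period six.
\end{lemma}

\begin{proof}
We set $N=0$ and solve the five equations
\begin{equation}\label{eq:five}
a'=a,\qquad s'=s,\qquad \om'=\om,\qquad (N'-N)/b=0
\end{equation}
for the five unknowns $a,s,\ga,\nu_1,\nu_2$. By Proposition \ref{prop:model}, the equations are holomorphic at $b=0$. There they are solved by the fixed point of Lemma \ref{lem:sink} and, in view of \eqref{eq:drift}, by \eqref{eq:nu}.

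We check that this solution is non-degenerate. Consider a variation of the unknowns that satisfies the linearized equations. The first three equations give $d(\ga-a)=0$. Hence $d\kappa_j=0$ for all $j$, and $da=ds=0$ because $I-R^4$ is invertible. Then $d\ga=0$, and \eqref{eq:ell} gives $d\nu=0$. So the implicit function theorem applies.

Along the resulting orbit, the coordinate $x$ satisfies $bx_0\to1$ and $bx_6\to-1$ as $b\to0$, while $x_2,x_4,x_8,x_{10}$ tend to $0$. Thus the period is exactly six.
\end{proof}

\begin{lemma}\label{lem:slow}
Fix $(\sigma,\om)\in\U$. As $b\to0$, three multipliers of the cycle in Lemma \ref{lem:cycle} tend to the zeros of $\chi$. The other two are $1+b\,\theta_1(b)$ and $1+b\,\theta_2(b)$, where $\theta_1$ and $\theta_2$ are holomorphic near $b=0$ and
\[
\theta_1(0)=-4i\,\frac{7K-3L}{11K-7L}\ne0,\qquad \theta_2(0)=0.
\]
\end{lemma}

\begin{proof}
We split the coordinates as $\xi=(a,s,\om)$ and $N$. By \eqref{eq:return}, the derivative of the return map at the fixed point has the block form
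\[
\begin{pmatrix}P&B\\ b\,C&I+b\,D\end{pmatrix},
\]
with blocks that are holomorphic in $b$. For $b=0$, the block $P$ is the derivative of the model, $C=\partial\ell/\partial\xi$ and $D=\partial\ell/\partial N$. This proves the first assertion.

For bounded $\theta$ and small $b\ne0$, the matrix $(1+b\theta)I-P$ is invertible. Taking the Schur complement, we see that $1+b\theta$ is a multiplier if and only if
\begin{equation}\label{eq:schur}
\det\Big(\theta I-D-C\big((1+b\theta)I-P\big)^{-1}B\Big)=0.
\end{equation}
For $b=0$ this is the characteristic equation of $E=D+C(I-P)^{-1}B$.

To compute $E$, keep $b=0$ and $\ga,\sigma,\nu$ fixed, and let $\xi(N)$ be the continuation of the fixed point of the $\xi$-components of \eqref{eq:return}. Then $D\xi(0)=(I-P)^{-1}B$, so $E$ is the derivative of $N\mapsto\ell(\xi(N),N)$ at $N=0$. Both $K$ and $L$ are proportional to $\om$. Hence \eqref{eq:balance} gives
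\[
\frac{d\om}{\om}=-\frac{16\,(3\,dN_1+2\,dN_2)}{11K-7L},
\]
and then \eqref{eq:drift} gives
\[
E=-\frac{4i}{11K-7L}\begin{pmatrix}3K+L\\-K-3L\end{pmatrix}\begin{pmatrix}3&2\end{pmatrix}.
\]
The eigenvalues of $E$ are $0$ and its trace $-4i(7K-3L)/(11K-7L)$, which is non-zero on $\U$. They are simple solutions of \eqref{eq:schur}, so they continue holomorphically in $b$.
\end{proof}

The first order expansion does not decide the position of the last multiplier. Instead of expanding further, we look at how the polynomial varies along the family of cycles.

\begin{lemma}\label{lem:isolated}
There is $(\sigma,\om)\in\U$ such that, for all small $b\ne0$, the number $1$ is not a multiplier of the cycle in Lemma \ref{lem:cycle}.
\end{lemma}

\begin{proof}
Let $\Theta(b,\sigma,\om)=(A,\al_1,\al_2)$ be the map obtained by inserting the functions $\ga$ and $\nu$ of Lemma \ref{lem:cycle} in \eqref{eq:parameters}. By \eqref{eq:alphastar} and \eqref{eq:nu},
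\[
D\Theta=\begin{pmatrix}
-b^{-2}+\OO(b^2)&\OO(b^3)&\OO(b^3)\\[1mm]
\OO(b)&b^5\big(m+\om\,n'(\sigma)\big)+\OO(b^6)&b^5n(\sigma)+\OO(b^6)
\end{pmatrix},
\]
where the entries of the second row are column vectors in $\C^2$. We have $n'(\sigma)=(1,3)/(8\sigma^3)$, and so $\det(n'(\sigma),n(\sigma))=1/(4\sigma^3)$. Therefore
\[
\det D\Theta=-b^8\Big(\det\big(m,n(\sigma)\big)+\frac{\om}{4\sigma^3}\Big)+\OO(b^9).
\]
For each $\sigma$ the bracket vanishes for only one value of $\om$. Since $\U$ is open, we can choose $(\sigma,\om)\in\U$ such that $\det D\Theta\ne0$ for all small $b\ne0$.

Fix such a value of $b$ and consider the set
\[
V=\{(A,\al_1,\al_2,z)\in\C^3\times\C^5\mid\ G_p^6(z)=z\}
\]
near the point given by our cycle. For fixed $b$ and $\sigma$, formulas \eqref{eq:parameters} and \eqref{eq:coordinates} define local coordinates on $\C^3\times\C^5$. In these coordinates $V$ is given by \eqref{eq:five}, and the proof of Lemma \ref{lem:cycle} shows that these five equations have independent differentials. Hence $V$ is a smooth manifold of dimension three, and its tangent space is the kernel of the differential of $G_p^6(z)-z$.

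The map $\Theta$ factors through the projection $\pi\colon V\to\C^3$. So $D\pi$ is onto, and therefore injective. If $e\ne0$ were a vector fixed by $DG_p^6(z)$, then $(0,e)$ would be tangent to $V$ and would lie in the kernel of $D\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A(a)]
Take $(\sigma,\om)$ as in Lemma \ref{lem:isolated}. For small $b\ne0$, Lemma \ref{lem:cycle} provides a six-cycle of $G_p$, and by Proposition \ref{prop:model} no denominator vanishes along it. By Lemmas \ref{lem:sink} and \ref{lem:slow}, three of its multipliers lie in the unit disk. By Lemma \ref{lem:isolated}, the function $\theta_2$ is not identically zero. So the other two multipliers have the form
\[
1+c_1b+\OO(b^2)\qquad\text{and}\qquad 1+c_2b^q+\OO(b^{q+1}),
\]
with $c_1c_2\ne0$ and an integer $q\ge2$.

The condition $\operatorname{Re}(c_1b)<0$ holds when $\arg b$ lies in a certain open interval of length $\pi$. On this interval $\arg(b^q)$ runs over an interval of length $q\pi\ge2\pi$. Thus there is a ray from the origin on which both $\operatorname{Re}(c_1b)<0$ and $\operatorname{Re}(c_2b^q)<0$. For small $b\neq 0$ on this ray, the two remaining multipliers lie in the unit disk, and the cycle is attracting.

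Finally, \eqref{eq:parameters} and \eqref{eq:firstorder} show that $\al\to(i,-i)$ and $A\to\infty$ as $b\to0$.
\end{proof}

\section{Proof of Theorem A(b): The case $d\ge5$}\label{sec:higher}

The next lemma is the Gauss--Seidel counterpart of the lifting lemma in \cite{RSS}.

\begin{lemma}\label{lem:lift}
Let $p$ be a monic polynomial of degree $d$ such that $G_p$ has an attracting cycle of period six, and let $\tilde p(Z)=(Z-\beta)\,p(Z)$. If $|\beta|$ is large enough, then $G_{\tilde p}$ has an attracting cycle of period six.
\end{lemma}

\begin{proof}
Take $\beta$ different from all the coordinates of the points of the cycle. If $z_{d+1}=\beta$, the factor $z_k-\beta$ cancels in \eqref{eq:G} for $k\le d$, so the first $d$ coordinates follow $G_p$. For the last coordinate we have
\[
z_{d+1}'-\beta=(z_{d+1}-\beta)\left(1-\frac{p(z_{d+1})}{\prod_{j=1}^d(z_{d+1}-z_j')}\right).
\]
Hence the hyperplane $\{z_{d+1}=\beta\}$ is invariant and contains a copy of the cycle. The multipliers of this copy are those of the original cycle, together with a product of six factors of the form
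\[
1-\frac{p(\beta)}{\prod_{j=1}^d(\beta-z_j')},
\]
one for each point $z'$ of the cycle. Since $p$ is monic of degree $d$, each factor tends to $0$ as $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
By Theorem A(a) and Lemma \ref{lem:lift}, for every $d\ge5$ there is a monic polynomial $p_0$ of degree $d$ such that $G_{p_0}$ has an attracting cycle of period six. Near the cycle, $G_p(z)$ is holomorphic in $z$ and in the coefficients of $p$. By the implicit function theorem, the cycle persists and remains attracting for all $p$ in a neighbourhood of $p_0$.

For each such $p$, the basin of the cycle is a non-empty open set. The orbits of its points are defined for all time and do not converge to a vector of roots. So the method is not generally convergent in degree $d$.
\end{proof}

\end{document}
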